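# A short proof of the Betti numbers of the 2×2 permanents of a 2×n matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo, Huang, Schenck and Weyman computed the graded Betti numbers of the ideal of 2×2 permanents of a generic 2×n matrix. We derive their theorem from one Mayer–Vietoris sequence and Hochster's formula. The main step becomes the following fact: in a graph with two vertices and $w$ parallel edges, the cycles of length two span the first homology.

## 1. The theorem and earlier work

Let $k$ be a field of characteristic different from 2, let $n\ge 3$, and put

$$R=k[x_1,\dots,x_n,y_1,\dots,y_n],\qquad p_{ab}=x_ay_b+x_by_a,\qquad P=(p_{ab}: a\ne b).$$

Write $\beta_{i,j}=\dim_k\operatorname{Tor}^R_i(R/P,k)_j$. With the convention that $\binom uv=0$ unless $0\le v\le u$, define

$$h_i=2\binom n{i+2}-\binom{2n}{i+2}+\binom{n+1}2\binom{2n-2}{i}-2\binom n2\binom{2n-3}{i-1},$$

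$$s_j=\sum_{w=3}^{\lfloor j/2\rfloor}2^{\,j-2w}\binom nw\binom{n-w}{j-2w}\binom{w-1}2 .$$

**Theorem.** *We have $\beta_{0,0}=1$, $\beta_{1,2}=\binom n2$, and*

$$\beta_{i,i+2}=h_i+s_{i+2},\qquad \beta_{i,i+3}=s_{i+3}\qquad(i\ge1).$$

*All other $\beta_{i,j}$ vanish. In particular, $R/P$ has regularity $3$ and projective dimension $2n-3$.*

In characteristic zero this is the main theorem of Gesmundo, Huang, Schenck and Weyman [GHSW].

**Earlier work.** Laubenbacher and Swanson [LS] found a Gröbner basis of $P$. Hoang and Kahle [HK] determined the Hilbert series, depth and regularity of $R/P$. I know of two proofs of the full theorem.

- The proof in [GHSW] starts from the Gröbner basis and studies the initial ideal using Alexander duality and Hochster's formula. It returns to $P$ through the Bernstein–Gelfand–Gelfand correspondence and the spectral sequence of a double complex. The construction of that complex includes a computer algebra check.

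- The simpler proof is Zoromski's [Z], which also determines the equivariant structure of the syzygies. It uses the inclusions
  $$P\subset I\subset (x_1,\dots,x_n)(y_1,\dots,y_n),\qquad I=(x_ay_b:a\ne b).$$
  Apart from the representation theory, it has three stages. It identifies the two quotients by computing five multigraded Hilbert functions, using the Gröbner basis. It describes the auxiliary Ext modules as modules over the exterior algebra. Finally, it evaluates the maps in two long exact sequences on explicit generators and finds their kernels and cokernels.

**What is new.** The new ingredient is the exact sequence (1) below, which compares $R/P$ with $R/I$ and with their restrictions to each pair of columns. Apart from $R/P$, its only non-monomial terms are quadric hypersurfaces, which contribute nothing beyond row 1 of the Betti table. The one map on Tor that we need is therefore a restriction map in simplicial cohomology, and it is injective by the fact stated in the abstract.

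The proof needs no Gröbner basis, spectral sequence, group action, module structure on Ext, or explicit higher syzygies. Beyond basic facts about Tor and minimal resolutions, it quotes only Hochster's formula.

**What is borrowed.** The ideal $I$ and the description of $I/P$ in the Lemma are due to Zoromski, and a related colon ideal is computed in [HK]. We prove that description directly, using cubic monomials of $P$ that appear in [LS, Lemma 2.1]. The statistic $w(\sigma)$, the counting of squares, and the use of the Hilbert series to pass from row 3 to row 2 all occur in [GHSW]. There the squares are counted for the initial ideal.

## 2. Notation and Hochster's formula

Fix an internal degree $j$. For a graded $R$-module $M$, put

$$T^r(M)=\operatorname{Tor}^R_{j-r}(M,k)_j .$$

This is the degree $j$ part of row $r$ of the Betti table. A short exact sequence $0\to M'\to M\to M''\to0$ gives exact sequences

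$$T^{r-1}(M)\to T^{r-1}(M'')\to T^r(M')\to T^r(M).$$

Let $V$ be the set of the $2n$ variables. Let $\Gamma$ be a simplicial complex whose vertices lie in $V$. Its Stanley–Reisner ring $k[\Gamma]$ is the quotient of $R$ by all monomials whose support is not a face. For $\sigma\subseteq V$, let $\Gamma|_\sigma$ be the complex of faces contained in $\sigma$. All homology and cohomology has coefficients in $k$.

**Hochster's formula** ([H]; [MS, Corollary 5.12]; [BP, §3.2]). *There are isomorphisms*

$$T^r(k[\Gamma])\cong\bigoplus_{\sigma\subseteq V,\ |\sigma|=j}\widetilde H^{r-1}(\Gamma|_\sigma).$$

*For a subcomplex $\Gamma'\subseteq\Gamma$, the surjection $k[\Gamma]\to k[\Gamma']$ induces the restriction maps in cohomology.*

The second sentence follows from the usual proof of the first. In squarefree multidegree $\sigma$, the Koszul complex of $k[\Gamma]$ has basis $(\prod_{v\in F}v)\otimes e_{\sigma\setminus F}$, where $F$ runs over $\Gamma|_\sigma$. Up to signs independent of $\Gamma$, this identifies it with the augmented cochain complex of $\Gamma|_\sigma$. Passing to $k[\Gamma']$ kills exactly the basis elements with $F\notin\Gamma'$, which is restriction of cochains.

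## 3. Proof of the theorem

### Step 1. An exact sequence

Recall that $I=(x_ay_b:a\neq b)$ contains $P$. Put $A=R/P$ and $B=R/I$. For $a<b$, setting all variables outside columns $a$ and $b$ to zero gives quotients

$$A_{ab}=\frac{k[x_a,x_b,y_a,y_b]}{(p_{ab})},\qquad B_{ab}=\frac{k[x_a,x_b,y_a,y_b]}{(x_ay_b,\;x_by_a)}$$

of $A$ and $B$ respectively. Put $A'=\bigoplus_{a<b}A_{ab}$ and $B'=\bigoplus_{a<b}B_{ab}$. The quotient maps form a commutative square of graded $R$-modules with surjective rows:

$$\begin{array}{ccc}A&\longrightarrow&B\\ \downarrow&&\downarrow\\ A'&\longrightarrow&B'.\end{array}$$

**Lemma.** *We have $I/P\cong A'(-2)$, and the sequence*

$$0\to A\to B\oplus A'\to B'\to 0\tag{1}$$

*is exact. Here the map to $B'$ is the difference of the two maps in the square.*

*Proof.* For distinct $a,b,c$ we have

$$2x_c\,x_ay_b=x_cp_{ab}+x_ap_{bc}-x_bp_{ac},\qquad 2y_c\,x_ay_b=y_cp_{ab}+y_bp_{ac}-y_ap_{bc}.\tag{2}$$

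So the element $x_ay_b$ of $A$ is killed by every variable outside columns $a$ and $b$. Hence the map

$$\mu:A'(-2)\to I/P,\qquad (f_{ab})\mapsto\sum_{a<b}f_{ab}\,x_ay_b$$

is well defined. It is surjective because $x_by_a=-x_ay_b$ in $A$.

The composite of $\mu$ with $A\to A'$ multiplies each summand $A_{ab}$ by $x_ay_b$, since this monomial vanishes in all the other summands. This composite is injective, because $x_ay_b$ and $p_{ab}$ are coprime polynomials. Its image is $\bigoplus x_ay_bA_{ab}=\ker(A'\to B')$.

Thus $\mu$ is an isomorphism, and $A\to A'$ maps $\ker(A\to B)=I/P$ isomorphically onto $\ker(A'\to B')$. Since both rows of the square are surjective, this is equivalent to the exactness of (1). ∎

### Step 2. Rows 3 and higher

We show that $\dim T^3(A)=s_j$ and that $T^r(A)=0$ for $r\ge4$.

Each $A_{ab}$ is resolved over $R$ by the Koszul complex on $2n-4$ variables and one quadric. Hence $T^r(A')=0$ for $r\ge2$. For $r\ge3$, the sequence (1) therefore gives an exact sequence

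$$T^{r-1}(B)\to T^{r-1}(B')\to T^r(A)\to T^r(B).\tag{3}$$

Now $B=k[\Delta]$, where $\Delta$ consists of the two simplices $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$, joined by the $n$ edges $\{x_a,y_a\}$. Call these edges *rungs*. Likewise $B_{ab}=k[C_{ab}]$, where $C_{ab}\subset\Delta$ is the 4-cycle with consecutive vertices $x_a,x_b,y_b,y_a$. Call these cycles *squares*.

Let $\sigma\subseteq V$, and let $w=w(\sigma)$ be the number of rungs contained in $\sigma$. Consider the restriction map

$$\rho_\sigma:H^1(\Delta|_\sigma)\to\bigoplus_{a<b}H^1(C_{ab}|_\sigma).$$

The graph $C_{ab}|_\sigma$ is a circle if $\sigma$ contains both of its rungs, and is a forest otherwise. So the target of $\rho_\sigma$ has dimension $\binom w2$.

- If $w=0$, then $\Delta|_\sigma$ is a disjoint union of at most two simplices, and $\operatorname{coker}\rho_\sigma=0$.

- If $w\ge1$, then $\Delta|_\sigma$ consists of two disjoint simplices joined by $w$ rungs. Contracting each simplex to a point is a homotopy equivalence onto the graph with two vertices and $w$ parallel edges. The first homology of this graph has dimension $w-1$ and is spanned by the cycles of length two. These cycles are the images of the squares in $\Delta|_\sigma$. So the squares span $H_1(\Delta|_\sigma)$, and dually $\rho_\sigma$ is injective. Therefore
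  $$\dim\operatorname{coker}\rho_\sigma=\binom w2-(w-1)=\binom{w-1}2 .$$

In both cases, $\Delta|_\sigma$ and all the $C_{ab}|_\sigma$ have no cohomology in degrees $\ge2$. By Hochster's formula, $T^r(B)=T^r(B')=0$ for $r\ge3$. So (3) gives

$$T^r(A)=0\quad(r\ge4),\qquad T^3(A)\cong\bigoplus_{|\sigma|=j}\operatorname{coker}\rho_\sigma .$$

To choose $\sigma$ of size $j$ with exactly $w$ rungs, we choose the rungs, then $j-2w$ further columns, and then one variable from each of those columns. This can be done in $\binom nw\binom{n-w}{j-2w}2^{j-2w}$ ways. Hence $\beta_{j-3,j}=s_j$ for every $j$.

### Step 3. Rows 0, 1 and 2

The monomials outside $I$ are those in the $x$'s alone, those in the $y$'s alone, and, for each $a$, the multiples of $x_ay_a$ in $k[x_a,y_a]$. Together with $I/P\cong A'(-2)$, this gives the Hilbert series

$$H_A(t)=\frac2{(1-t)^n}-1+\frac{n\,t^2}{(1-t)^2}+\binom n2\frac{t^2(1+t)}{(1-t)^3}.$$

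Multiply by $(1-t)^{2n}$ and write $1+t=(1-t)+2t$ to obtain

$$\sum_{i,j}(-1)^i\beta_{i,j}t^j=2(1-t)^n-(1-t)^{2n}+\binom{n+1}2t^2(1-t)^{2n-2}+2\binom n2t^3(1-t)^{2n-3}.$$

The coefficient of $t^{i+2}$ on the right is $(-1)^ih_i$.

The ideal $P$ is generated by $\binom n2$ linearly independent quadrics. So the minimal resolution $F_\bullet$ of $A$ has $F_0=R$ and $F_1=R(-2)^{\binom n2}$, and $\beta_{i,j}=0$ whenever $i\geq1$ and $j\le i$. Comparing coefficients and using Step 2, we get

$$\beta_{i,i+2}-\beta_{i+1,i+2}=h_i+s_{i+2}\qquad(i\ge1).\tag{4}$$

For $i=1$ we have $\beta_{1,3}=s_3=0$ and

$$h_1=n(n-1)\left(\frac{n-2}3-\frac{2(2n-1)}3+(n+1)-1\right)=0 .$$

Hence $\beta_{2,3}=0$, so $F_2$ is generated in degrees $\ge4$. By minimality, $F_i$ is generated in degrees $\ge i+2$ for all $i\ge2$. Thus $\beta_{i,i+1}=0$ for $i\ge2$, and (4) becomes $\beta_{i,i+2}=h_i+s_{i+2}$. This proves all the formulas.

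It remains to read off the regularity and projective dimension. We have $\beta_{2n-3,2n}=s_{2n}=\binom{n-1}2>0$, so the regularity is 3. Moreover $s_j=0$ for $j>2n$, $h_i=0$ for $i>2n-2$, and

$$h_{2n-2}+s_{2n}=-1+\binom{n+1}2-2\binom n2+\binom{n-1}2=0 .$$

So $F_i=0$ for $i\ge 2n-2$, and the projective dimension is $2n-3$. ∎

## 4. An extension

The same proof applies to a family of ideals that need not be symmetric in the columns.

**Corollary.** *Let $k$ be any field. For $a\neq b$, let $\lambda_{ab}\in k^\times$ satisfy $\lambda_{ab}\lambda_{ba}=1$, and suppose that $\lambda_{ab}\lambda_{bc}\lambda_{ca}\ne1$ for all distinct $a,b,c$. Then the quotient of $R$ by the binomials $x_ay_b-\lambda_{ab}x_by_a$ has the Betti numbers given in the Theorem.*

*Proof.* Modulo these binomials,

$$x_cx_ay_b=\lambda_{ab}\,x_bx_cy_a=\lambda_{ab}\lambda_{ca}\,x_ax_by_c=\lambda_{ab}\lambda_{ca}\lambda_{bc}\,x_cx_ay_b .$$

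Hence $x_cx_ay_b=0$, and in the same way $y_cx_ay_b=0$. This replaces (2), the only place where the characteristic was used. The rest of the proof uses only that $p_{ab}$ is a linear combination of $x_ay_b$ and $x_by_a$ with both coefficients nonzero. ∎

For example, the Corollary applies to $(x_ay_b-q\,x_by_a:a<b)$ for every $q\ne0,1$. The permanents are the case $q=-1$. The excluded case $q=1$ is the determinantal ideal, whose resolution is linear. In characteristic 2 the permanents equal the determinants, so the Theorem's restriction on the characteristic is necessary.
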